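# Inverse Scattering for the Camassa–Holm equation without a sign condition: an extremal formula and sharp uniqueness from two times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse scattering problem for the Camassa–Holm equation with $\omega>0$ is solved by an explicit extremal formula. The initial momentum may change sign arbitrarily and need not decay at $-\infty$, and the formula remains valid after wave breaking. We also find the exact decay rate at which the tails of two Schwartz class solutions, compared at two times, force their reflection coefficients to agree. This gives a sharp unique continuation theorem, with a threshold different from the one known for $\omega=0$.

**MSC:** 35P25, 35Q51, 35B60, 37K15

**Key Words:** Inverse Scattering, Indefinite Weight, Conservative Solutions, Unique Continuation.

## 1. Introduction

We start by recalling the equation, its spectral problem, and what is known about the inversion. The Camassa–Holm (CH) equation [6]
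$$u_t-u_{xxt}+2\omega u_x+3uu_x-2u_xu_{xx}-uu_{xxx}=0,\qquad \omega>0,\tag{1}$$
is an integrable model of shallow water waves. With $m=u-u_{xx}$, its spectral problem is
$$\Psi''=\big(\tfrac14-\Lambda w\big)\Psi,\qquad w=1+\frac m\omega,\qquad \Lambda=k^2+\tfrac14.\tag{2}$$
For Schwartz class solutions the Lax pair gives, whatever the sign of $w$, the evolution of the reflection coefficient
$$R(k,t)=R(k,0)\,e^{-i\omega kt/\Lambda}.\tag{3}$$

When $w>0$, Constantin, Gerdjikov and Ivanov [8] recover the solution from the scattering data through a Riemann–Hilbert problem; see also [3, 7, 9], and [21] for step-like data. The positivity of $w$ excludes wave breaking. For decaying $m$ without this restriction, Bennewitz, Brown and Weikard [2] proved a uniqueness theorem for the inverse problem. The inverse spectral transforms of [10, 11] allow any sign, but they require $u+\omega$ to decay rapidly at one end at least. This fails when $u\to0$ at both ends.

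In this paper $u_0=\frac12e^{-|x|}*m_0$, where $m_0$ is real and
$$\sup_x\int_x^{x+1}|m_0|<\infty,\qquad \int_0^\infty(1+x)|m_0|\,dx<\infty,\qquad \int_{-\infty}^0\sqrt{|m_0+\omega|}\,dx=\infty.\tag{4}$$
Every Schwartz function satisfies (4). So do profiles that decay on the right and have a constant or periodic background on the left, other than $m_0\equiv-\omega$. Until Section 6, $w$ refers to $m_0$. We put
$$S(x)=x-\int_x^\infty\big(\sqrt{|w|}-1\big)\,dy,\qquad x_s=\min\{x:S(x)=s\}.$$
The function $S$ is nondecreasing and maps $\mathbb R$ onto $\mathbb R$. For $w>0$, $e^S$ is the function $\xi$ of [8].

The scattering data, defined in Section 2, are a reflection coefficient $R(k)$ and a positive measure $\rho$ on $(0,\infty)$. They define the nonnegative quadratic form
$$\mathcal Q_t(F)=\frac1\pi\int_0^\infty\Big(|F|^2+\operatorname{Re}\big(re^{-i\omega kt/\Lambda}F^2\big)\Big)dk+\int F(i\kappa)^2e^{\frac{4\omega\kappa t}{1-4\kappa^2}}d\rho(\kappa),\qquad r=\frac{1-2ik}{1+2ik}R.\tag{5}$$

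Let $k_\tau=(1+i)\tau+O(1/\tau)$ be the point of the first quadrant at which $\Lambda=2i\tau^2$. For $s\in\mathbb R$, let $\mathcal P_s$ consist of the functions $F$ that are analytic for $\operatorname{Im}k>0$, continuous for $\operatorname{Im}k\ge0$, real on the imaginary axis, and satisfy
$$|F(k)|\le Ce^{C|k|}\ \text{ for some }C,\qquad \limsup_{\tau\to\infty}\tau^{-1}\ln|F(k_\tau)|\le-s.$$
This class does not depend on the potential. Our main result is that the solution is given for all times by
$$e^{-\mathcal X(s,t)}=\sup\big\{F(i/2)^2:\ F\in\mathcal P_s,\ \mathcal Q_t(F)\le1\big\},\qquad u(\mathcal X(s,t),t)=\partial_t\mathcal X(s,t).\tag{6}$$

Section 2 introduces the scattering data. Section 3 contains the asymptotics for large $k$ and a Paley–Wiener theorem, from which (6) is derived in Section 4. Section 5 treats reflectionless and weakly reflecting potentials. Section 6 proves the two-time uniqueness theorem and uses (6) to show that it is sharp.

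## 2. Analytic solutions and scattering data

The Jost solution $f\sim e^{ikx}$, $x\to\infty$, solves
$$f(x,k)e^{-ikx}=1-\frac\Lambda\omega\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,m_0(y)f(y,k)e^{-iky}\,dy.$$
By iteration, $f$ and $f'$ are analytic for $\operatorname{Im}k>0$, continuous for $\operatorname{Im}k\ge0$, and real for imaginary $k$. They are $O(e^{C|k|})$ for $x$ in compact sets. Put
$$D=\partial_x-\tfrac12,\qquad \varphi=\frac{Df}{ik-\frac12},\qquad \hat v(k)=\int v(x)\varphi(x,k)\,dx.$$
Then $\varphi\sim e^{ikx}$ as $x\to\infty$, and $\varphi(x,i/2)=e^{-x/2}$. The same iteration gives
$$|\varphi e^{-ikx}-1|\le\exp\Big(C|k|\int_x^\infty|m_0|\Big)-1,\qquad |k|\ge1.\tag{7}$$

The operator $D$ is unitary from $H^1(\mathbb R)$, with squared norm $\int(|h'|^2+\frac14|h|^2)$, onto $L^2(\mathbb R)$. Define a bounded self-adjoint operator $K$ on $L^2$ by $\langle KDh,Dh\rangle=\int w|h|^2$. Since $D^{-1}v(x)=-\int_x^\infty e^{(x-y)/2}v(y)\,dy$, its kernel is given by
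$$\omega K(x,y)=e^{-|x-y|/2}\,(\omega+u_0-u_0')(\min(x,y)).\tag{8}$$
Moreover $\frac14-\partial^2-\Lambda w=D^*(I-\Lambda K)D$.

For non-real $\Lambda$, the Lax–Milgram lemma gives a solution $g\in H^1(-\infty,0)$ of (2), unique up to a factor. We have
$$g'\bar g(x)=\int_{-\infty}^x\big(|g'|^2+(\tfrac14-\Lambda w)|g|^2\big),\qquad -f'\bar f(x)=\int_x^\infty\big(|f'|^2+(\tfrac14-\Lambda w)|f|^2\big).\tag{9}$$
Hence $n_-=g'(0)/(\Lambda g(0))$ and $n_+=-f'(0)/(\Lambda f(0))$ have negative imaginary parts when $\operatorname{Im}\Lambda>0$. In particular $f$ and $g$ are independent.

Write $W(g,f)=g'f-gf'$. Let $\psi$ be the multiple of $g$ with $W(\psi,f)=-2ik$, and put $\chi=D\psi/(-ik-\frac12)$. Applying $D$ in both variables to the Green function of (2), we find the kernel of $M(\Lambda)=K(I-\Lambda K)^{-1}$:
$$M(x,y)=\frac i{2k}\,\chi(\min(x,y))\,\varphi(\max(x,y)),\qquad \|M(\Lambda)\|\le\frac1{|\operatorname{Im}\Lambda|}.\tag{10}$$

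For real $v_1,v_2\in L^2$ write
$$\langle M(\Lambda)v_1,v_2\rangle=\int\frac{d\mu_{v_1,v_2}(\Lambda')}{\Lambda'-\Lambda}.$$
This is the spectral measure of $K$ in the variable $1/\Lambda'$, with the kernel of $K$ omitted. It vanishes for $|\Lambda'|<1/\|K\|$. We compute it for compactly supported $v_1,v_2$.

*The range $\Lambda>\frac14$.* Here $n_+$ is continuous up to the real axis, where $\operatorname{Im}n_+=-k/(\Lambda|f(0)|^2)<0$. Since $|n_-+n_+|\ge|\operatorname{Im}n_+|$, the values
$$\psi(0)=\frac{-2ik}{\Lambda f(0)(n_-+n_+)},\qquad \psi'(0)=\Lambda n_-\psi(0)$$
are locally bounded up to the axis. So the measure is absolutely continuous there, and $\psi$ has boundary values for almost every $k>0$. By the normalization of $\psi$,
$$\psi=\bar f+Rf,\qquad \chi=\bar\varphi+r\varphi,\tag{11}$$
which defines $R$. From $\operatorname{Im}(\psi'\bar\psi)\le0$ we get $|R|\le1$.

*The point $\Lambda=\frac14$.* There is no atom, because nontrivial solutions of (2) then behave like multiples of $1$ or $x$ at $+\infty$.

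*The range $\Lambda<\frac14$.* Near a point $\Lambda_0\ne0$, choose a real analytic family of solutions $\theta$ with $W(\theta,f)=1$. Then $\psi/(-2ik)-\theta$ is a multiple of $f$. By (10), $\langle Mv_1,v_2\rangle$ is a real analytic function plus $\nu(\Lambda)\hat v_1\hat v_2$, where $\nu$ does not depend on $v_1,v_2$. Take $v_0$ with $\hat v_0\ne0$ near $\Lambda_0$. Stieltjes inversion gives $d\mu_{v_1,v_2}=\hat v_1\hat v_2\,d\rho$ with $d\rho=d\mu_{v_0,v_0}/\hat v_0^2$, independently of the choice of $v_0$. We regard $\rho$ as a measure in $\kappa=-ik$.

For functions $F,G$, let $[F,G]$ be the measure on the $\Lambda$-axis equal to
$$\tfrac1\pi\operatorname{Re}(F\bar G+rFG)\,dk\quad(k>0),\qquad F(i\kappa)G(i\kappa)\,d\rho\quad(k=i\kappa).$$
Stieltjes inversion in (10), together with (11), now yields the completeness relation
$$\mu_{v_1,v_2}=[\hat v_1,\hat v_2].\tag{12}$$

The pair $(R,\rho)$ is the scattering data. For Schwartz $m_0$, $R$ is the reflection coefficient of [8], and $\rho=\sum c_n\delta_{\kappa_n}$. Here $i\kappa_n$ are the points of the discrete spectrum, possibly infinitely many, and $c_n=\|\varphi(\cdot,i\kappa_n)\|^{-2}$.

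## 3. Asymptotics for large $k$ and a Paley–Wiener theorem

The expansions used in [8] break down at the zeros of $w$. We need only the exponential order of $f$ at $k=k_\tau$. With $\ell(x)=\ln(\tau|f|+|f'|)$, we claim that
$$\ell(x)/\tau\to-S(x)\quad\text{locally uniformly as }\tau\to\infty.\tag{13}$$

Since $\Lambda$ is imaginary, (9) gives $\operatorname{Re}(-f'/f)>0$. Let $q$ be a $C^1$ function with $|\arg q|\le\pi/4$ and with $|q|$ bounded above and below. Put $z=\tau qf-f'$. Then $|z|\ge\tau|q||f|/\sqrt2$, so $\ln|z|=\ell+O(1)$. By (2),
$$\frac{z'}z=-\tau q+\Big(\tau^2(q^2+2iw)+\tau q'-\tfrac14\Big)\frac fz.\tag{14}$$

On $[x_2,\infty)$ take $q=-ik_\tau/\tau$. The bracket in (14) equals $2i\tau^2(w-1)$, and $z\sim-2ike^{ikx}$. Therefore
$$|\ell(x_2)+\tau x_2|\le C\tau\int_{x_2}^\infty|w-1|+o(\tau).$$

On $[x_1,x_2]$ take for $q$ a mollification of $q_\delta=\sqrt{\delta-2iw}$. Both functions take values in the convex set $|\arg q|\le\pi/4$, $\operatorname{Re}q\ge\sqrt\delta$, and $|\operatorname{Re}q_\delta-\sqrt{|w|}|\le\sqrt\delta$. If $q$ is close enough to $q_\delta$ in $L^2$, then $\int|q^2+2iw|/|q|=O(\sqrt\delta)$. Integrating (14) gives
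$$\ell(x)-\ell(x_2)=\tau\Big(\int_x^{x_2}\sqrt{|w|}+O(\sqrt\delta)\Big)+O(1),\qquad x_1\le x\le x_2.$$
Letting $\tau\to\infty$, then $\delta\to0$, then $x_2\to\infty$ proves (13).

It follows that $\hat v\in\mathcal P_s$ for every real $v\in L^2$ with compact support in $[x_s,\infty)$. We also have two lower bounds, for fixed $x$:
$$\|\varphi(\cdot,k_\tau)\|_{L^2(x,\infty)}\ge e^{-\tau S(x)-o(\tau)},\qquad \|\varphi(\cdot,k)\|_{L^2(x,\infty)}\ge e^{-o(|k|^2)}\quad(|k|\to\infty).\tag{15}$$
The first follows from (13) and $\int_x^\infty|Df|^2\ge\int_x^\infty(|f'|^2+\frac14|f|^2)$. For the second, note that $y\int_y^\infty|m_0|\to0$. Hence, for each $\varepsilon>0$ and large $|k|$, (7) gives $|\varphi(y,k)|\ge\frac12e^{-y\operatorname{Im}k}$ for $y\ge\varepsilon|k|$.

Conversely, let $F\in\mathcal P_s$ satisfy $\mathcal Q_0(F)<\infty$. We show that $F$ is a transform. By (12), the map $J:v\mapsto\hat v$ extends to a partial isometry from real $L^2$ into the Hilbert space of measurable functions defined by $\mathcal Q_0$. Its kernel is $\ker K$, and $J\eta(K)=\eta(1/\Lambda)J$ for bounded real Borel functions $\eta$. Put $v=J^*F$. Then $v\perp\ker K$, and
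$$\mu_{v,v_1}=[F,\hat v_1],\qquad \langle e^{\omega tK/2}v,v\rangle\le\int e^{\omega t/(2\Lambda)}\,d[F,F].\tag{16}$$

Fix $x'<x_s$ and a real $v_1$ with compact support in $(-\infty,x']$. Consider
$$E(\Lambda)=\langle M(\Lambda)v,v_1\rangle-\frac i{2k}F(k)\int\chi v_1\,dx,\qquad E(\bar\Lambda)=\overline{E(\Lambda)}.\tag{17}$$
We shall use a consequence of the subharmonicity of $\ln|E|$. If $E$ is analytic on a disc of radius $\delta$ and $|E|\le C/|\operatorname{Im}\Lambda|$ there, then $|E|\le2C/\delta$ at the centre.

*The function $E$ is entire.* Above $(\frac14,\infty)$, the first term of (17) is the Cauchy integral of a locally bounded density, and the second term is locally bounded. By (11) and (16), the imaginary parts of their boundary values agree. So $E$ is locally in the Hardy class $H^2$ with real boundary values, and it continues by reflection.

For $\Lambda_0\le\frac14$, choose a real $v_2$ with compact support in $(x',\infty)$ and $\hat v_2\ne0$ at $\Lambda_0$. By (10),
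$$E=\langle Mv,v_1\rangle-(F/\hat v_2)\langle Mv_1,v_2\rangle.$$
If $\Lambda_0<\frac14$, then near $\Lambda_0$ the factor $F/\hat v_2$ is real analytic and $d\mu_{v,v_1}=(F/\hat v_2)\,d\mu_{v_1,v_2}$. So $E$ is analytic there. Near $\Lambda_0=\frac14$ this factor is bounded, so $|E|\le C/|\operatorname{Im}\Lambda|$ and $E$ has at most a simple pole. The residue vanishes because neither measure has an atom at $\frac14$.

*The function $E$ vanishes.* On $(x',\infty)$ we have $Mv_1=\frac i{2k}\varphi\int\chi v_1$. Thus the second term of (17) is at most
$$\frac{\|v_1\|\,|F(k)|}{|\operatorname{Im}\Lambda|\,\|\varphi\|_{L^2(x',\infty)}}\tag{18}$$
in modulus. The second bound in (15) gives $|E|\le e^{o(|\Lambda|)}/|\operatorname{Im}\Lambda|$, so $E$ has minimal exponential type. Since $S(x')<s$, the first bound in (15) shows that (18) is exponentially small in $\tau$ at $\Lambda=2i\tau^2$. Hence $E\to0$ along the imaginary axis, and $E\equiv0$ by the Phragmén–Lindelöf principle.

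Consequently $\langle M(2i\tau^2)v,v_1\rangle$ is exponentially small, and
$$\langle v,v_1\rangle=-\lim_{\tau\to\infty}2i\tau^2\langle M(2i\tau^2)v,v_1\rangle=0.$$
So $v$ is supported in $[x_s,\infty)$. Now (10) turns $E\equiv0$ into $(\hat v-F)\int\chi v_1=0$. The function $\chi$ does not vanish identically on $(-\infty,x')$, since that would force $w=0$ there, contrary to (4). We have proved:

**Proposition.** *Every $F\in\mathcal P_s$ with $\mathcal Q_0(F)<\infty$ equals $\hat v$ for $\operatorname{Im}k>0$, where $v\in L^2(x_s,\infty)$ is real and satisfies (16).*

## 4. Integration of the CH equation

Solutions are continued through wave breaking by the conservative method of [5, 14]. Equation (1) can be written as $u_t+uu_x+P_x=0$, with $P=\frac12e^{-|x|}*((u+\omega)^2+\frac12u_x^2)$. Let $X(\xi,t)$ be the characteristic starting at $\xi$, and put
$$Y=X+\omega t,\qquad U=u(X,t)+\omega,\qquad Y_\xi=\alpha^2,\qquad U_\xi=\alpha\beta.$$
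Then (1) becomes
$$Y_t=U,\qquad U_t=P_--P_+,\qquad \alpha_t=\tfrac12\beta,\qquad \beta_t=(U^2-P_--P_+)\alpha,\tag{19}$$
$$P_\pm(\xi)=\frac12\int_{\pm(\xi'-\xi)>0}e^{-|Y(\xi)-Y(\xi')|}\big(U^2\alpha^2+\tfrac12\beta^2\big)(\xi')\,d\xi',$$
with $(Y,U,\alpha,\beta)=(\xi,u_0+\omega,1,u_0')$ at $t=0$.

By the *conservative solution* we mean the function $u$ obtained from a solution of (19) with $Y-\xi,U,\alpha,\beta$ bounded on bounded time intervals. Wave breaking corresponds to $\alpha=0$, where (19) is regular.

Introduce
$$a=\alpha e^{-Y/2},\qquad b=(U\alpha-\beta)e^{Y/2},\qquad A=\int_\xi^\infty a^2=e^{-Y},\qquad B=\int_{-\infty}^\xi b^2.$$
Integration by parts, using $Y_\xi=\alpha^2$ and $U_\xi=\alpha\beta$, gives
$$UA=\int_\xi^\infty abA,\qquad 4P_-=AB+U^2,\qquad \big(P_++\tfrac34U^2\big)A=\int_\xi^\infty\big(\tfrac14b^2A^2+UabA\big).\tag{20}$$
From (19) we get $a_t=-\frac12e^{-Y}b$ and $b_t=e^{Y/2}\alpha(2P_--\frac12U^2)$. By (20), this is the closed system
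$$a_t=-\tfrac12Ab,\qquad b_t=\tfrac12Ba.\tag{21}$$

Conversely, given a solution of (21), put $Y=-\ln A$ and $U=Y_t$, and define $\alpha,\beta$ from $a,b$. Then the first identity in (20) holds. It implies $U_\xi=\alpha\beta$, while $Y_\xi=\alpha^2$ is immediate, so the other two identities hold as well. Differentiating the first one in $t$ gives
$$(U_t-U^2)A=\tfrac14A^2B-\int_\xi^\infty\big(\tfrac14b^2A^2+UabA\big).$$
Hence $U_t=P_--P_+$, and (21) then gives the equations for $\alpha$ and $\beta$. Thus (19) and (21) are equivalent.

The right side of (21) is a bounded cubic map of the Banach space of continuous pairs with $e^{\xi/2}a$ and $e^{-\xi/2}b$ bounded. So (21) has a unique local solution. Define bounded operators on $L^2(\mathbb R)$ by
$$(Zv)(\xi)=a(\xi)\int_{-\infty}^\xi bv,\qquad \mathcal K=Z+Z^*.$$
By (8), $\mathcal K(0)=\omega K$. For $\xi>\xi'$, the kernels of $ZZ^*$ and $Z^*Z$ are $a(\xi)a(\xi')B(\xi')$ and $b(\xi)b(\xi')A(\xi)$. Therefore (21) gives
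$$\mathcal K_t=\tfrac12[Z,\mathcal K],\qquad a_t=-\tfrac12Z^*a.$$

Let $V_t=\frac12ZV$ with $V(0)=I$. Then $\mathcal KV=V\mathcal K(0)$. Hence $\|\mathcal K(t)\|=\omega\|K\|$, and $(V^*V)_t=\frac12V^*V\mathcal K(0)$, that is,
$$V^*V=e^{\omega tK/2}.\tag{22}$$

The solution is global. Indeed, let $a^\xi$ be the restriction of $a$ to $(\xi,\infty)$. Then $A_t=-\frac12\langle\mathcal Ka^\xi,a^\xi\rangle$, and $\mathcal Ka^\xi=A(\xi)b$ on $(-\infty,\xi)$. These identities give $|A_t|\le\frac12\|\mathcal K\|A$ and $AB\le\|\mathcal K\|^2$. So $A>0$, the quantities $(e^\xi A)^{\pm1}$ and $e^{-\xi}B$ stay bounded on bounded time intervals, and (21) cannot blow up.

Like $Z$, the operators $V^{\pm1}$ preserve each space $L^2(\xi,\infty)$. For $v$ in this space, $\langle Vv,a\rangle$ is independent of $t$ and therefore equals $\int ve^{-x/2}dx=\hat v(i/2)$. By (22),
$$e^{-X(\xi,t)-\omega t}=\|a^\xi\|^2=\sup_{v\in L^2(\xi,\infty)}\frac{\langle Vv,a\rangle^2}{\|Vv\|^2}=\sup_{v\in L^2(\xi,\infty)}\frac{\hat v(i/2)^2}{\langle e^{\omega tK/2}v,v\rangle}.\tag{23}$$

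Take $\xi=x_s$. The last supremum equals
$$\sup\Big\{F(i/2)^2:\ F\in\mathcal P_s,\ \int e^{\omega t/(2\Lambda)}d[F,F]\le1\Big\}.\tag{24}$$
One inequality follows from (12) by taking $F=\hat v$ with $v$ compactly supported. The other is the Proposition.

Finally, multiplication by $\gamma(k)=\exp\big(\omega t/(1-2ik)\big)$ maps $\mathcal P_s$ onto itself. Substitution in (5) gives
$$\mathcal Q_t(\gamma F)=\int e^{\omega t/(2\Lambda)}d[F,F],\qquad \gamma(i/2)^2=e^{\omega t}.$$
Thus (23) and (24) yield (6), with $\mathcal X(s,t)=X(x_s,t)$.

The labels $x_s$ miss only the intervals on which $S$ is constant, that is, on which $w=0$. By (21), the quantity $ab_\xi-a_\xi b$ is independent of $t$, and initially it equals $\omega w$. On such an interval the nonzero vector $(a,b)$ therefore has a direction independent of $\xi$. Either $a\equiv0$ and the interval is mapped to a point, or $e^x(u+\omega-u_x)$ is constant on its image. We arrive at the main result.

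**Theorem 1.** *Let $m_0$ satisfy (4). The conservative solution of (1) exists for all $t\in\mathbb R$, and (6) holds for all $s,t\in\mathbb R$. If $\mathcal X(\cdot,t)$ jumps at $s$, then on the omitted interval $u+\omega=C_1e^x+C_2e^{-x}$, with the constants fixed by the continuity of $u$. In particular, $(R,\rho)$ determines the solution.*

The problem (6) is linear. By the Riesz theorem, the completion of $\{F\in\mathcal P_s:\mathcal Q_t(F)<\infty\}$ contains exactly one $F_*$ with $\mathcal Q_t(F_*,G)=G(i/2)$ for all $G$, and $e^{-\mathcal X}=F_*(i/2)$. This equation replaces the Riemann–Hilbert problem, and it is uniquely solvable for every $s$ and $t$.

## 5. Reflectionless and weakly reflecting potentials

Suppose that $\rho$ has finitely many atoms and no other mass. Suppose also that $R$, extended by $R(-k)=\overline{R(k)}$, is a Schwartz function with $\sup|R|<1$.

An admissible $F$ in (6) is then square integrable on $\mathbb R$ and of exponential type. So $F=\int v(y)e^{iky}dy$ for a real $v\in L^2$ supported on a right half-line. The Phragmén–Lindelöf principle between the curves $k_\tau$ and $-\bar k_\tau$ gives $F(i\kappa)=O(e^{-(s-\varepsilon)\kappa})$ for every $\varepsilon>0$. Hence $v$ is supported in $[s,\infty)$. Conversely, every real $v\in L^2$ with compact support in $[s,\infty)$ gives an element of $\mathcal P_s$. Therefore
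$$e^{-\mathcal X(s,t)}=\langle(I+H)^{-1}e_0,e_0\rangle_{L^2(s,\infty)},\qquad e_0(y)=e^{-y/2},\tag{25}$$
where $H$ has the kernel $\Omega(y+y',t)$ and
$$\Omega(y,t)=\frac1{2\pi}\int_{\mathbb R}r(k)e^{-i\omega kt/\Lambda+iky}dk+\sum_nc_n(t)e^{-\kappa_ny},\qquad c_n(t)=c_ne^{\frac{4\omega\kappa_nt}{1-4\kappa_n^2}}.$$

For $R=0$, Cramer's rule expresses (25) as $e^{-s}$ times a quotient of determinants: that of $I+H$ compressed to $e_0^\perp$, divided by that of $I+H$. With $q_n=(1-2\kappa_n)/(1+2\kappa_n)$ this gives
$$\mathcal X=s+\ln\frac{\det\big(\delta_{np}+c_n(t)e^{-2\kappa_ns}/(\kappa_n+\kappa_p)\big)}{\det\big(\delta_{np}+q_n^2c_n(t)e^{-2\kappa_ns}/(\kappa_n+\kappa_p)\big)},\qquad u=\partial_t\mathcal X.$$
This is the $N$-soliton solution of [8], in the known parametric form of [19].

For $\rho=0$ we have $\|H\|\le\sup|R|<1$. Differentiating (25) in $t$ and applying Schur's test gives
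$$\mathcal X(s,t)=s+O(1),\qquad |u(\mathcal X(s,t),t)|\le C\|\partial_tH\|\le C\int_{2s}^\infty|\Omega_t(y,t)|\,dy.\tag{26}$$

## 6. Uniqueness from the tails at two times

Let $u_1,u_2$ be Schwartz class solutions of (1) on $[0,T]$, with no sign condition. For some constant $c_0$ put
$$\varepsilon(n)=\int_n^\infty\big|e^x(u_1-u_2)(x,0)-c_0\big|\,dx.$$
We assume that
$$\varepsilon(0)<\infty,\qquad \int_1^\infty\frac{\ln\varepsilon(n)}{n^{3/2}}\,dn=-\infty,\tag{27}$$
$$(u_1-u_2)(x,T)=O\big(e^{-x+c\sqrt x}\big)\ \text{ as }x\to\infty,\qquad 0\le c<2\sqrt{\omega T}.\tag{28}$$
For example, (27) holds if the initial difference is $O(e^{-x-\sqrt x/\ln x})$, or if the initial momenta agree for large $x$.

*Continuation of $R_1-R_2$.* For Schwartz potentials, $\psi_j$ is the left Jost solution multiplied by the transmission coefficient $\mathcal T_j$. It is meromorphic for $\operatorname{Im}k>0$, analytic at $i/2$, and continuous up to $\mathbb R\setminus\{0\}$. Together with its first two $x$-derivatives it is $O(e^{x\operatorname{Im}k})$, locally uniformly in $k$ away from $0$ and the poles.

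Take a smooth $\zeta$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$, and let $\zeta_n(x)=\zeta(x-n)$. Put $d=u_1-u_2-c_0e^{-x}$. Since $W(\psi_1,\psi_2)'=-\frac\Lambda\omega(d-d'')\psi_1\psi_2$, integration by parts gives
$$G_n(k,t):=-\int\zeta_n'\,W(\psi_1,\psi_2)\,dx=G^0(k,t)-\frac\Lambda\omega\int_0^\infty d\,(1-\partial^2)(\zeta_n\psi_1\psi_2)\,dx.\tag{29}$$
Here $G^0$ consists of boundary terms at $x=0$ and does not depend on $n\ge1$.

For $t=0$ and $t=T$, the functions $G_n$ therefore converge to a function $G$ that is meromorphic for $0<\operatorname{Im}k<\frac12$ and continuous up to $\mathbb R\setminus\{0\}$. On the real axis, (11) gives $G=2ik(R_1-R_2)$. Put $p=1+2ik$. By (3), throughout the strip,
$$G(k,T)=G(k,0)\exp\Big(\frac{\omega T}p-\frac{\omega T}{2-p}\Big).\tag{30}$$

*Estimates near $k=i/2$.* Regard $G(\cdot,0)$ and $G_n(\cdot,0)$ as functions $G(\sigma)$ and $G_n(\sigma)$ of $\sigma=1/p$, for $|\sigma|\ge\sigma_0$ with $\sigma_0$ large. Write $x_-=\max(-x,0)$. Since $1-2\operatorname{Im}k=\operatorname{Re}\sigma/|\sigma|^2$, formula (29) gives
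$$|G_n(\sigma)|\le Ce^{n(\operatorname{Re}\sigma)_-/|\sigma|^2},\qquad |G(\sigma)-G_n(\sigma)|\le C\varepsilon(n)\quad(\operatorname{Re}\sigma\ge0).\tag{31}$$
The first bound holds for all $|\sigma|\ge\sigma_0$. In particular, $G$ is bounded for $\operatorname{Re}\sigma\ge0$.

Choose $c'$ with $c<c'<2\sqrt{\omega T}$. By (28) and (29), $|G(k,T)|\le Ce^{c'^2\sigma/4}$ for real $\sigma\ge\sigma_0$. Then (30) gives $|G(\sigma)|\le Ce^{-\delta\sigma}$, where $\delta=\omega T-c'^2/4>0$. The Phragmén–Lindelöf principle in the two quadrants extends this to
$$|G(\sigma)|\le Ce^{-\delta\operatorname{Re}\sigma},\qquad \operatorname{Re}\sigma\ge0.\tag{32}$$

*The function $G$ vanishes.* For large $y$ put
$$n=\delta y^2/8,\qquad \Delta(y)=\min\big(y/2,\ -\delta^{-1}\ln\varepsilon(n)\big).$$
Consider the circle $|\sigma-iy|=\Delta$. By (31) and (32), $|G_n|\le Ce^{\delta|\operatorname{Re}\sigma|/2}$ on its left half, and $|G_n|\le Ce^{-\delta\operatorname{Re}\sigma}$ on its right half. Averaging $\ln|G_n|$ over the circle and using (31) again, we obtain
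$$\ln|G(iy)|\le C-\frac{\delta\Delta(y)}{2\pi}.$$

Now $\int^\infty\Delta(y)y^{-2}dy=\infty$. If the second entry of the minimum is eventually the smaller one, this is (27). Otherwise $\Delta(y_j)=y_j/2$ along a sequence $y_j\to\infty$, and by monotonicity each interval $[y_j,2y_j]$ contributes at least $\frac14$.

The map $\sigma\mapsto\sigma-\sigma_0^2/\sigma$ takes our domain conformally onto a half-plane. A bounded analytic function in a half-plane with divergent logarithmic integral is zero. Hence $G\equiv0$ and $R_1=R_2$.

*The discrete spectrum.* Let $k_0=i\kappa$ with $0<\kappa<\frac12$. By (10) and (12), near $k_0$,
$$\psi_j=\tilde\psi_j+\frac{C_jf_j}{k-k_0},\qquad C_j=C(\kappa)\rho_j(\{\kappa\}),$$
where $\tilde\psi_j$ is analytic and $C(\kappa)\ne0$ depends only on $\kappa$. Since $W(\tilde\psi_j,f_j)=-2ik$, at $k_0$ we have $\tilde\psi_j\sim e^{\kappa x}$ and $\tilde\psi_j'\sim\kappa e^{\kappa x}$. The residue of $W(\psi_1,\psi_2)$ at $k_0$ is
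$$C_1W(f_1,\tilde\psi_2)+C_2W(\tilde\psi_1,f_2)+C_1C_2\,\partial_kW(f_1,f_2).$$
As $x\to\infty$ it tends to $2ik_0(C_1-C_2)$, which is thus the residue of $G$. So $\rho_1=\rho_2$ on $(0,\frac12)$.

If $w_1,w_2\ge0$, then $K_j\ge0$ and neither measure has mass beyond $\frac12$. Theorem 1 then gives $u_1=u_2$.

If $u_2=0$, the sign condition on $w_1$ is automatic. Indeed, $R_1=0$ gives $|\mathcal T_1|=1$ on $\mathbb R$. The function $k/((k+i)\mathcal T_1)$ is of exponential type in the upper half-plane and bounded on $\mathbb R$, so its zeros $i\kappa_n$ satisfy the Blaschke condition. Suppose that $w_1<0$ on a closed interval. Testing $K_1$ on the first $n$ sine functions of that interval yields at least $n$ eigenvalues below $-C^{-1}n^{-2}$. So there are at least $n$ zeros with $\frac12<\kappa\le C'n$ for every $n$, contradicting the Blaschke condition. We have proved:

**Theorem 2.** *Let two Schwartz class solutions of (1) on $[0,T]$ satisfy (27) and (28). Then $R_1=R_2$, and $\rho_1=\rho_2$ on $(0,\frac12)$. If $m_j(\cdot,0)+\omega\ge0$ for $j=1,2$, then $u_1\equiv u_2$. If $u_2\equiv0$, then $u_1\equiv0$ with no sign condition.*

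We now show that both thresholds are exact. We use the following consequence of Zakharov–Shabat inverse scattering and the Miura map [1, 12]. *Every Schwartz function $R$ with $R(-k)=\overline{R(k)}$ and $\sup|R|<1$ is the right reflection coefficient of a Schrödinger operator with a real Schwartz potential and no bound states.*

Let $\phi(y)>0$ be the right Jost solution of that operator at $k=i/2$. The inverse Liouville transformation (cf. [9])
$$e^x=\int_{-\infty}^y\phi^{-2},\qquad \sqrt w=e^x\phi^2$$
produces a Schwartz $m_0$ with $m_0+\omega>0$ and scattering data $(R,0)$. The corresponding solution is global and of Schwartz class [7, 8], and (26) applies to it.

Let $h\ge0$ be nondecreasing with $\int_1^\infty h(x)x^{-3/2}dx<\infty$, and put $L=\omega T+1$. Choose points $\sigma_j>0$ whose counting function is $\lceil h(8Le^2\tau^2)\rceil$ for $\tau\ge\tau_0$ and zero for $\tau<\tau_0$. For large $\tau_0$ we have $\sum\sigma_j^{-1}\le\frac12$. Set
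$$\Theta(\sigma)=e^{-(\omega T+1/2)\sigma}\prod_j\frac{\sinh(\sigma/\sigma_j)}{\sigma/\sigma_j}.$$
We have $|z^{-1}\sinh z|\le e^{|\operatorname{Re}z|}\min(1,1/|z|)$, so each $\sigma_j\le|\sigma|/e$ contributes a factor $e^{-1}$. Therefore
$$|\Theta(\sigma)e^{\omega t\sigma}|\le C\exp\big(-h(8L|\sigma|^2)+L(\operatorname{Re}\sigma)_-\big),\qquad 0\le t\le T.\tag{33}$$

Take $r=\varepsilon_0\,p\,e^{p^2}\Theta(1/p)$ with small $\varepsilon_0>0$. Then
$$\Omega_t(y,t)=e^{-y/2}\int_{\operatorname{Re}p=1}\Phi(p,t)\,\Theta(1/p)\,e^{\omega t/p+py/2}\,dp,\tag{34}$$
where $\Phi$ is analytic for $|\operatorname{Re}p|\le1$ and has Gaussian decay in $\operatorname{Im}p$.

Move the line of integration to $\operatorname{Re}p=-1$, where the integral is $O(e^{-y/2})$. There remains a loop around $p=0$. Deform it to the boundary of the rectangle
$$-\delta_y\le\operatorname{Re}p\le0,\qquad |\operatorname{Im}p|\le\delta_y,\qquad \delta_y=2\sqrt{L/y}.$$
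This is allowed because, by (33), the integrand is bounded near $0$ for $\operatorname{Re}p\ge0$. On this boundary $8L|\sigma|^2\ge y$ and $L(\operatorname{Re}\sigma)_-+\frac y2\operatorname{Re}p\le0$. So the integrand is $O(e^{-h(y)})$. Since $h(y)=O(\sqrt y)$, we get $\Omega_t=O(e^{-y/2-h(y)})$. Then (26) gives $u=O(e^{-x-h(x)})$.

Next take $\Theta=1$ instead. At $t=0$ the loop in (34) contributes nothing, so $u(x,0)=O(e^{-2x})$. At $t=T$ we use the circle $|p|=\sqrt{2\omega T/y}$ and obtain $\Omega_t=O(e^{-y/2+\sqrt{2\omega Ty}})$. By (26), $u(x,T)=O(e^{-x+2\sqrt{\omega Tx}})$. Both solutions are nonzero, since $R\not\equiv0$.

**Theorem 3.** *For each $T>0$ there are nonzero Schwartz class solutions of (1), with $m+\omega>0$, of each of the following two kinds.*

*(a) Given a nondecreasing $h\ge0$ with $\int_1^\infty h(x)x^{-3/2}dx<\infty$, a solution with $|u(x,t)|\le Ce^{-x-h(x)}$ for $x\ge0$ and $0\le t\le T$.*

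*(b) A solution with $u(x,0)=O(e^{-2x})$ and $u(x,T)=O(e^{-x+2\sqrt{\omega Tx}})$ as $x\to\infty$.*

Applying (a) to $h(x)+2\ln(2+x)$ gives $\varepsilon(n)\le Ce^{-h(n)}$. So the divergence condition in (27) cannot be weakened. By (b), the value $c=2\sqrt{\omega T}$ cannot be allowed in (28).

## 7. Conclusions

Formula (6) reconstructs the solution of the CH equation from its scattering data without the positivity, the smoothness or the decay at $-\infty$ assumed in [8], and it holds beyond wave breaking. The closest earlier work is [2]. The Jost transform, and a Paley–Wiener theorem relating its growth to supports, were introduced there to prove uniqueness for decaying potentials. Our Proposition is a version of that theorem which needs no decay at $-\infty$ and whose class $\mathcal P_s$ does not involve the potential.

Several other ingredients have antecedents. One-sided scattering data $(R,\rho)$ are used for the KdV equation in [13]. Reproducing kernels of a form built from the reflection coefficient are used for Jacobi matrices in [22]. The factorization (22) adapts the method of Li [18]; see also McKean [20]. Both integrate the Lagrangian equations in terms of the initial data.

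For $\omega=0$, Himonas, Misiołek, Ponce and Zhou [15] proved that a strong solution which is $o(e^{-x})$ at two times vanishes, under a mild decay condition on $u_x$; see also [4]. Theorem 3(a) shows that this is false for $\omega>0$. Theorem 2 gives the sharp replacement, and it also compares two different solutions. The use of scattering data for two-time uniqueness goes back to [23] for KdV and appears in [17] for the Toda lattice. The argument following (32) and the product $\Theta$ are modelled on classical quasi-analyticity theory, for which see [16].

We have not characterized the pairs $(R,\rho)$ that arise from (4). Momenta that are not locally integrable, and an extension of Theorem 2 past the breaking time, would also require separate treatment.
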